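\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\ind}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{\textbf{Nonparametric identifiability of causal effects\\ with finitely many causes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Treatments that share an unobserved confounder carry information about it, but this information does not identify causal effects when the outcome model is unrestricted. Existing positive results restrict the form of the outcome model, require many treatments to have no effect, or use auxiliary variables. We show that for typical treatment distributions, smoothness of the outcome model is enough. Let each treatment be an unknown sub-Gaussian function of the confounder plus independent noise, and suppose that there is no single-cause confounder. Then, for almost every noise distribution, every outcome regression that is sufficiently smooth in the treatments is identifiable. The confounder may have any dimension and may interact arbitrarily with the treatments, the outcome may be binary, and two treatments can suffice. The result holds both under logistic Gaussian process laws and in the sense of Baire category; exactly normal noise is an exception. We also give a necessary and sufficient condition on the confounder when the treatment model is known, the sharp smoothness threshold for a confounder of given dimension, and a consistent estimator.
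\end{abstract}

\section{Introduction}

An association between treatment and outcome in an observational study may be due to a common cause that was not recorded. The usual responses are to bring in further variables, such as instruments \citep{angrist1996} or negative controls \citep{miao2018}, or to give up point identification and conduct a sensitivity analysis \citep{cornfield1959}.

\citet{wang2019} proposed that no further variables are needed when several treatments are independent given the confounder and no confounder acts on one treatment alone. They estimate a substitute confounder from the treatments and adjust for it. \citet[Theorem 1]{damour2019} showed that an unrestricted outcome model is not identifiable in this setting, even if the joint distribution of treatments and confounder is known, and that recovering the confounder exactly would violate positivity; see also \citet{ogburn2019}, \citet{imai2019} and \citet{grimmer2023}. Later work has therefore added structure. \citet{kong2022} obtain identification for a scalar normal confounder, linear Gaussian treatments and a binary outcome with a linear index and a known non-probit link. \citet{miao2023} show that this result does not extend to a vector confounder. They leave the form of the outcome model free, but need either an auxiliary variable or that at least half of the confounded treatments have no effect. \citet{tang2023} assume sparse effects, and \citet{saha2026} assume a categorical confounder and a parametric outcome model. These results leave open whether finitely many causes can identify their effects when all of them may be active and the outcome model has no prescribed form.

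In this paper we show that they typically can. We allow a nonlinear factor model with unknown factor distribution and unknown additive noise, and we ask only that the outcome regression be smooth in the treatments. Theorem~\ref{thm:main} gives identification for almost every noise distribution when there is no single-cause confounder. Theorem~\ref{thm:iff} shows that a weak form of this last condition is necessary, and Theorem~\ref{thm:sharp} locates the required smoothness. The source of identification is that a typical noise density has fine features, and the confounder shifts them. A smooth outcome model cannot imitate these features, so their position in the observed regression shows how the outcome depends on the confounder.

Several ingredients have precedents. Contrasting an irregular assignment with a smooth outcome is the logic of regression discontinuity and bunching designs \citep{hahn2001,caetano2025}, which use one known irregularity and identify local effects. Treating one mechanism as generic relative to another follows \citet{janzing2010}, and \citet{andrews2017} establishes genericity of completeness. Our integral equation has the form of a time-varying communication channel probed by a known signal, where identifiability is governed by the measure of the delay--Doppler support \citep{bello1969,pfander2006,heckel2013}; Theorem~\ref{thm:iff} is a criterion of the same kind. Our recovery of the treatment model adapts an argument of \citet{gassiat2022}.

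\section{Framework}

We observe independent copies of $(A,Y)$, where $A=(A_1,\ldots,A_p)^\T$ contains $p\geq2$ continuous treatments and $Y$ is an integrable outcome, for instance a binary one. Write $Y(a)$ for the potential outcome under treatment $a$, so that $Y=Y(A)$. The target is the function $a\mapsto E\{Y(a)\}$. The unobserved confounder $U$ takes values in an arbitrary measurable space, and the treatments follow the factor model
\begin{equation}\label{eq:factor}
A=\Lambda+\epsilon,\qquad \Lambda=g(U),\qquad U,\epsilon_1,\ldots,\epsilon_p\ \text{mutually independent},
\end{equation}
with $g$ unknown; compare \citet{janzing2009}. Let $\nu$ be the law of $\Lambda$ and $f(e)=\prod_jf_j(e_j)$ the density of $\epsilon$. A subscript $J$ selects the coordinates in a set $J$, and a subscript $-J$ or $-j$ omits them.

\begin{assumption}[Latent ignorability]\label{as:ign}
$Y(a)\ind A\mid U$ for each $a$.
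\end{assumption}

As usual with continuous treatments, we take this to include $E(Y\mid A=a,U)=E\{Y(a)\mid U\}$. Put $m(a,\lambda)=E\{Y(a)\mid\Lambda=\lambda\}$. Since $A\ind U\mid\Lambda$, we have $E(Y\mid A,\Lambda)=m(A,\Lambda)$. Hence, with $f_A$ the density of $A$,
\begin{equation}\label{eq:K}
\begin{aligned}
E\{Y(a)\}&=\int m(a,\lambda)\,\nu(d\lambda),\\
E(Y\mid A=a)f_A(a)&=\int m(a,\lambda)f(a-\lambda)\,\nu(d\lambda)=:(Km)(a).
\end{aligned}
\end{equation}

\begin{assumption}[No single-cause confounder]\label{as:single}
For each $j$, $\Lambda_j$ is almost surely a measurable function of $\Lambda_{-j}$. In addition, $E\exp(c|\Lambda|^2)<\infty$ for some $c>0$.
\end{assumption}

The first part says that whatever the confounder contributes to one treatment is determined by what it contributes to the others. It holds if $U$ is scalar and two coordinates of $g$ are strictly monotone. It also holds if $\Lambda=\Theta U$ and each row of $\Theta$ is in the span of the other rows, which for $U\in\R^r$ is possible with $p=r+1$. It does not say that $A$ determines $\Lambda$.

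To measure smoothness, fix $\kappa>1/2$ and $R\geq0$. Let $\chi(a)=\exp(-|a|^2/2)$ in any dimension, let $\hat h(t)=\int h(x)e^{-it^\T x}dx$, and for $s>1/2$ define
\[
S_s(t)=(1+t^2)^{-s}e^{-2R|t|}\quad(t\in\R),\qquad
\|h\|_s^2=\int_{\R^d}\frac{|\hat h(t)|^2}{S_s(t_1)\cdots S_s(t_d)}\,dt .
\]
Let $H^s(\R^d)$ be the Hilbert space of real continuous square integrable functions with $\|h\|_s<\infty$. Let $\cL_s=L^2\{\nu;H^s(\R^p)\}$, with norm given by $\|\mu\|_s^2=\int\|\mu(\cdot,\lambda)\|_s^2\,\nu(d\lambda)$. The outcome class is $\cM_s=\{m:\chi(a)m(a,\lambda)\in\cL_s\}$.

\begin{assumption}[Smooth outcome model]\label{as:smooth}
$m\in\cM_\kappa$.
\end{assumption}

For $R=0$ this is a Sobolev condition of mixed order $\kappa$. It holds if the partial derivatives of $m$ in $a$, of order up to $\lceil\kappa\rceil$ in each treatment, are continuous and bounded by $B(\lambda)e^{c|a|}$ with $B\in L^2(\nu)$. The class thus contains logistic, probit and robit models with any number of confounders, and is far larger than any parametric or index family. No continuity in the confounder is needed. For $R>0$ the class consists of functions analytic in $a$.

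A \emph{structure} consists of a law $\nu$, arbitrary laws for $\epsilon_1,\ldots,\epsilon_p$, and a function $m$, subject to Assumptions \ref{as:single} and \ref{as:smooth}. It is \emph{identifiable} if every structure giving the same law of $A$ and the same $E(Y\mid A)$ is obtained from it by replacing $(\Lambda,\epsilon)$ with $(\Lambda-\tau,\epsilon+\tau)$ for a constant $\tau$, and relabelling $m$ accordingly. This change does not affect $E\{Y(a)\}$.

\section{Identification with a smooth outcome model}

We first say what is meant by almost every noise distribution. Let $f_j^0$ be a positive continuous baseline density with $|\hat f_j^0|\leq cS_\kappa$, for example a normal density or a finite normal mixture. Let $G_1,\ldots,G_p$ be independent, centred, stationary Gaussian processes with continuous paths, and set
\begin{equation}\label{eq:noise}
f_j(x)=\frac{f_j^0(x)e^{G_j(x)}}{Z_j},\qquad
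C_j(x)=\cov\{G_j(x),G_j(0)\}=\sigma_j^2\int e^{itx}S_\kappa(t)\,dt,
\end{equation}
where $\sigma_j>0$ and $Z_j=\int f_j^0e^{G_j}$. This is the logistic Gaussian process of Bayesian density estimation \citep{leonard1978,lenk1988}. For $R=0$ the $G_j$ are Mat\'ern processes of regularity $\kappa-1/2$, and for $R>0$ their paths are analytic. The densities are drawn once and are the same for all subjects. We write $E_G$ for expectation over this draw, and $E$ for expectation over subjects given the densities. The investigator need not know $f_j$, $f_j^0$ or $\sigma_j$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:ign} and model \eqref{eq:factor} hold, and fix any $\nu$ satisfying Assumption \ref{as:single}. Let $\cF(\nu)$ be the set of noise densities $(f_1,\ldots,f_p)$ for which the structure $(\nu,f,m)$, and hence $E\{Y(a)\}$, is identifiable for every $m\in\cM_\kappa$. Then
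\begin{itemize}
\item[(i)] the densities \eqref{eq:noise} belong to $\cF(\nu)$ with probability one, for all choices of baselines and of $\sigma_j>0$;
\item[(ii)] $\cF(\nu)$ contains a dense $G_\delta$ subset of the space of all $p$-tuples of probability densities with the total variation metric.
\end{itemize}
\end{theorem}

Only the true noise densities are required to be typical. The exceptional set does not depend on the outcome model, and a competing structure may have any noise laws and a confounder of a different dimension. As $\sigma_j$ can be arbitrarily small, an arbitrarily small perturbation of normal noise makes all smooth outcome models identifiable at once. The conclusion covers $m$ itself, so effects conditional on $\Lambda$ or on the treatment received are identified too. Applying it to the outcomes $1(Y\leq y)$, when their regressions are smooth, identifies the distribution of $Y(a)$.

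The proof has three steps. The first recovers $\nu$ and $f$ from the law of $A$, by comparing complex zeros of characteristic functions. It then remains to show that the operator $K$ in \eqref{eq:K} is injective. The second step constructs, for a function $b$ of the confounder, a function $w_b$ of the treatments that can stand in for $b(\Lambda)$ inside expectations of smooth functions. The third step removes the error of this substitution by using Assumption \ref{as:single}.

The second step is the content of the next lemma. Let $\cD$ be the linear span of the functions $\chi(x)\cos(v^\T x)$ and $\chi(x)\sin(v^\T x)$. For nonempty $J\subset\{1,\ldots,p\}$, let $b_{J,\lambda}(x_J)=b(x_J,\lambda_{-J})$ be the section of $b$ through $\lambda$, and put
\[
N_s(b)^2=\sum_{J\neq\emptyset}\int\!\!\int_{\R^J}|\hat b_{J,\lambda}(t)|^2\prod_{j\in J}(1+t_j^2)^{\kappa-s}\,dt\,\nu(d\lambda),\qquad Z=Z_1\cdots Z_p .
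\]

\begin{lemma}\label{lem:key}
Let $p\geq1$, let $\nu$ be any law on $\R^p$, let $1/2<s\leq\kappa$, and let the noise follow \eqref{eq:noise}. For each $b\in\cD$ there are a function $w_b$ and a number $\Delta_b\geq0$, both depending on $G$, such that $E_G\Delta_b^2\leq cN_s(b)^2$ with $c$ independent of $b$, and such that with probability one
\begin{equation}\label{eq:key}
\left|E\big[\chi(A)\{w_b(A)-b(\Lambda)\}\mu(A,\Lambda)\big]\right|\leq Z^{-1}\Delta_b\|\mu\|_s\qquad\text{for all }\mu\in\cL_s .
\end{equation}
\end{lemma}

For $s=\kappa$, the error $N_s(b)$ involves only the $L^2$ norms of the sections of $b$. Under Assumption \ref{as:single}, $\Lambda$ lies in a set whose sections all have Lebesgue measure zero. We can therefore keep the values of $b$ on this set and shrink it elsewhere, which sends the error to zero. For a binary outcome, smooth compactly supported $b$, and $\rho(a)=\chi(a)^2e^{iv^\T a}$, this gives
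\[
E\{\rho(A)b(\Lambda)Y\}=\lim_{n\to\infty}E\{\rho(A)w_{b_n}(A)Y\}
\]
for a suitable sequence $b_n$ that does not depend on the outcome model. Thus $w_{b_n}(A)$ is a substitute confounder in the spirit of \citet{wang2019}. The substitution holds only in this averaged sense, which is why it is compatible with positivity: the densities \eqref{eq:noise} are positive everywhere.

\begin{remark}
The proof of \citet[Theorem 1]{damour2019} uses the competing outcome model $E(Y\mid A=a)$, in which there is no confounding. For $f\in\cF(\nu)$, this function belongs to $\cM_\kappa$ only if $m$ does not depend on $\lambda$. Whenever confounding is present, the naive regression is less smooth than the causal one.
\end{remark}

\begin{remark}\label{rem:normal}
The exceptional set is not empty. For bounded functions $b_1,b_2$ of $\lambda$, put $q_k=Kb_k$. Then
\begin{equation}\label{eq:null}
\mu(a,\lambda)=b_1(\lambda)q_2(a)-b_2(\lambda)q_1(a)\qquad\text{satisfies}\qquad K\mu=q_1q_2-q_2q_1=0 .
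\end{equation}
If every $f_j$ is in $H^\kappa(\R)$, then $\mu\in\cM_\kappa$, and identification fails unless $\Lambda$ is constant. This happens for normal noise. Theorem \ref{thm:main} therefore does not contain the result of \citet{kong2022}, who keep the noise exactly normal and restrict the outcome instead.
\end{remark}

We next ask whether single-cause confounders really have to be excluded. Let $\nu^J$ be the product of Lebesgue measure on $\R^J$ and the law of $\Lambda_{-J}$, and consider the following condition.
\begin{itemize}
\item[(C)] For each $j$, the measures $\nu$ and $\nu^{\{j\}}$ are mutually singular.
\end{itemize}
In words, the conditional law of $\Lambda_j$ given $\Lambda_{-j}$ has no absolutely continuous part. Assumption \ref{as:single} implies (C), because the graph of a function of $\lambda_{-j}$ is $\nu^{\{j\}}$-null. Call $\mu$ a \emph{hidden effect} if it is bounded, $K\mu=0$, and $\int\mu(a,\lambda)\nu(d\lambda)$ is a non-constant function of $a$. If $Y$ is binary and $m$ is bounded away from $0$ and $1$, then adding a small multiple of a hidden effect to $m$ changes the causal contrasts and leaves the law of $(A,Y)$ unchanged.

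\begin{theorem}\label{thm:iff}
Let $\nu$ be any law on $\R^p$ and let the noise follow \eqref{eq:noise}. If (C) holds, then with probability one $K$ is injective on $\cM_\kappa$, so that $m$ and $E\{Y(a)\}$ are identifiable given $\nu$ and $f$. If (C) fails, then with probability one $\cM_\kappa$ contains a hidden effect.
\end{theorem}

So far the outcome has been half a derivative smoother than the noise, and the dimension of the confounder has played no role. A low-dimensional confounder calls for less smoothness.

\begin{theorem}\label{thm:sharp}
Let $R=0$, $\kappa\geq1$ and $1\leq r<p$, let the noise follow \eqref{eq:noise}, and put
\[
s^*=\kappa-\frac12+\frac{r}{2p}.
\]
\begin{itemize}
\item[(i)] Suppose that $\nu$ satisfies Assumption \ref{as:single}, and that for some $L$ we have $|\lambda-\lambda'|\leq L|\lambda_I-\lambda'_I|$ for all $\lambda,\lambda'$ in its support and all sets $I$ of size $r$. If $s^*<s\leq\kappa$, then Theorem \ref{thm:main}(i) remains true with $\cM_s$ in place of $\cM_\kappa$, for both the true and the competing structure.
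\item[(ii)] Suppose that $\Lambda=\Theta U$, where $U\sim\mathcal N(0,I_r)$ and any $r$ rows of $\Theta$ are linearly independent; this $\nu$ meets the conditions in (i). If $1/2<s<s^*$, then with probability one $\cM_s$ contains a hidden effect.
\end{itemize}
\end{theorem}

The outcome must thus exceed the regularity $\kappa-1/2$ of the noise by $r/(2p)$ derivatives in each treatment. This margin decreases to zero as causes are added.

Observed covariates $X$ can be included. Suppose that $A=g(U)+g_X(X)+\epsilon$ with $X\ind(U,\epsilon)$, and that Assumptions \ref{as:ign} and \ref{as:smooth} hold given $X=x$. Conditioning on $X$ only translates $\nu$. The set of noise densities constructed in the proof of Theorem \ref{thm:main} is unchanged when $\nu$ is translated, so $E\{Y(a)\mid X\}$ is identifiable for the same noise densities.

\section{Discussion}

Within additive-noise factor models, the absence of single-cause confounders typically does identify causal effects, provided that the outcome regression is smooth enough. Neither a parametric outcome model nor a growing number of treatments is needed.

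Identification also leads to a consistent estimator. Let $Y$ be bounded and fix $L>0$. Let $\mathcal K$ be the set of structures in which $|\Lambda|\leq L$, $E\epsilon_j^2\leq L$, $\|\chi m(\cdot,\lambda)\|_\kappa\leq L$, and $|\lambda_j-\lambda_j'|\leq L|\lambda_{-j}-\lambda'_{-j}|$ for all $j$ and all $\lambda,\lambda'$ in the support of $\nu$. Each structure determines $\psi_0(t)=Ee^{it^\T A}$ and $\psi_1(t)=E\{\chi(A)m(A,\Lambda)e^{it^\T A}\}$.
\begin{description}
\item[Step 1.] Compute the sample means $\widehat\psi_0(t)$ of $e^{it^\T A}$ and $\widehat\psi_1(t)$ of $\chi(A)Ye^{it^\T A}$ from $n$ observations.
\item[Step 2.] Choose a structure that minimizes $\int(|\psi_0-\widehat\psi_0|^2+|\psi_1-\widehat\psi_1|^2)\chi\,dt$ over $\mathcal K$ to within $1/n$, and report its value of $\int m(a,\lambda)\nu(d\lambda)$.
\end{description}

\begin{proposition}\label{prop:cons}
If the true structure is in $\mathcal K$ and $f\in\cF(\nu)$, then almost surely this estimator converges to $E\{Y(a)\}$ for every $a$.
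\end{proposition}

These results should be applied with care. We give no rate of convergence and no efficient algorithm. The identifying information lies in fine features of the treatment density, so large samples may be needed, and coarse rounding of the treatments can erase it. By Remark \ref{rem:normal}, a user who regards the noise as exactly normal cannot appeal to our theorems, and the exceptional set may depend on $\nu$. Additivity of the noise is a substantive assumption, and discrete treatments are not covered.

\section*{Appendix}

\subsection*{Preliminaries}

Constants $c$ may change from line to line. Splitting the convolution according to whether $|v|\geq|t|/2$ or $|t-v|\geq|t|/2$, and using $|t|\leq|v|+|t-v|$, gives
\begin{equation}\label{eq:sub}
(S_s*S_s)(t)=\int S_s(v)S_s(t-v)\,dv\leq cS_s(t).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:sub},
\begin{equation}\label{eq:alg}
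\sup|h|\leq c\|h\|_s,\qquad \|h_1h_2\|_s\leq c\|h_1\|_s\|h_2\|_s .
\end{equation}
Translations are isometries of $H^s$. Multiplication by $\cos(v^\T a)$ or $\sin(v^\T a)$ is bounded on $H^s$, because $S_s(t+v)/S_s(t)$ is bounded in $t$. For $s\leq\kappa$, the space contains $\chi$ and the baselines. By \eqref{eq:alg}, $K$ is a bounded operator from $\cL_s$ to $L^1(\R^p)$. As $K(\chi m)=\chi Km$, injectivity on $\cL_s$ implies injectivity on $\cM_s$.

Call a function on $\R$ \emph{$s$-dominated} if it equals $\int e^{itx}V(t)dt$ with $|V|\leq cS_s$. By \eqref{eq:sub}, products of $s$-dominated functions are $s$-dominated. Summing the exponential series shows that $e^{C_j}-1$ is $s$-dominated for all $s\leq\kappa$. Write $e^{C_j(x)}-1=\int e^{itx}V_j(t)dt$. Since $E_Ge^{G_j(x)+G_j(y)}=e^{C_j(0)+C_j(x-y)}$, we obtain
\begin{equation}\label{eq:spec}
E_G|Z_j\hat f_j(t)|^2=e^{C_j(0)}\big\{|\hat f_j^0(t)|^2+(|\hat f_j^0|^2*V_j)(t)\big\}\leq cS_\kappa(t).
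\end{equation}

\subsection*{Proof of Theorem \ref{thm:main}}

We use two further lemmas. The first carries out the first step of the outline. Its comparison of zeros follows \citet[Theorem 1]{gassiat2022}, who assume tails lighter than Gaussian; the last paragraph of the proof handles Gaussian tails.

\begin{lemma}\label{lem:treat}
Let $\Lambda+\epsilon$ and $\widetilde\Lambda+\widetilde\epsilon$ have the same law, where both follow \eqref{eq:factor} and satisfy Assumption \ref{as:single}. If no $\epsilon_j$ has a density in $H^\kappa(\R)$, then $(\widetilde\Lambda,\widetilde\epsilon)$ has the law of $(\Lambda-\tau,\epsilon+\tau)$ for some $\tau\in\R^p$.
\end{lemma}

\noindent\emph{Proof.}
Let $\Phi$, $\Phi_j$ and $\phi_j$ be the characteristic functions of $\Lambda$, $\Lambda_j$ and $\epsilon_j$, with tildes for the second model. By the tail condition, $\Phi$ and $\widetilde\Phi$ are entire, and $\Phi_j$ and $\widetilde\Phi_j$ are entire of order at most $2$. For real arguments, $\Phi\prod_j\phi_j=\widetilde\Phi\prod_j\widetilde\phi_j$, and in particular $\Phi_j\phi_j=\widetilde\Phi_j\widetilde\phi_j$. None of these functions vanishes near the origin. Hence
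\begin{equation}\label{eq:entire}
\Phi(z)\prod_k\widetilde\Phi_k(z_k)=\widetilde\Phi(z)\prod_k\Phi_k(z_k)
\end{equation}
for real $z$ near the origin, and so for all $z\in\mathbb C^p$.

Fix $j$ and $\zeta\in\mathbb C$, and write $\Lambda_j=\gamma(\Lambda_{-j})$. At $z_j=\zeta$, the function $z_{-j}\mapsto\Phi(z)$ is the Fourier transform of the law of $\Lambda_{-j}$ weighted by $e^{i\zeta\gamma}$. This is a nonzero finite measure, so the function is not identically zero. The same is true of $\widetilde\Phi$. A finite product of nonzero entire functions is nonzero, so we can fix $z_{-j}$ such that, at $z_j=\zeta$, all factors in \eqref{eq:entire} other than $\Phi_j$ and $\widetilde\Phi_j$ are nonzero. Thus $\Phi_j$ and $\widetilde\Phi_j$ vanish to the same order at every $\zeta$. By Hadamard's factorization theorem, their ratio is the exponential of a polynomial of degree at most $2$. Hermitian symmetry and the value $1$ at the origin give
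\[
\Phi_j(z)=\widetilde\Phi_j(z)\exp(i\tau_jz-\omega_jz^2/2),\qquad \tau_j,\omega_j\in\R .
\]
Since the zeros of $\widetilde\Phi_j$ are isolated, $\widetilde\phi_j(t)=\phi_j(t)\exp(i\tau_jt-\omega_jt^2/2)$ for all real $t$.

If $\omega_j<0$, then $|\phi_j(t)|\leq e^{\omega_jt^2/2}$, so $\epsilon_j$ has a density in $H^\kappa(\R)$, contrary to hypothesis. Hence all $\omega_j\geq0$. By \eqref{eq:entire}, $\Lambda$ has the law of $\widetilde\Lambda+\tau$ plus an independent $\mathcal N\{0,\mathrm{diag}(\omega)\}$ vector. If $\omega_j>0$, then $\Lambda_j$ has a density given $\Lambda_{-j}$, contrary to Assumption \ref{as:single}. So $\omega=0$. \hfill$\square$

\begin{lemma}\label{lem:inj}
In the setting of Lemma \ref{lem:key}, suppose that for each $\beta\in C_c^\infty(\R^p)$ there are $b_n\in C_c^\infty(\R^p)$ with
\begin{equation}\label{eq:thin}
b_n\to\beta\ \text{ in }L^2(\nu),\qquad N_s(b_n)\to0 .
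\end{equation}
Then with probability one $K$ is injective on $\cL_s$. The hypothesis holds for $s=\kappa$ whenever (C) holds.
\end{lemma}

\noindent\emph{Proof.}
The space $\cD$ is dense in the Schwartz space. Indeed, if a tempered distribution $T$ annihilates $\cD$, then $\chi T$ has zero Fourier transform, so $T=0$. Both $N_s$ and the $L^2(\nu)$ norm are continuous seminorms on the Schwartz space. We may therefore take $b_n\in\cD$ in \eqref{eq:thin}, with $\sum_nN_s(b_n)^2<\infty$. By Lemma \ref{lem:key}, $\Delta_{b_n}\to0$ with probability one. Do this for each $\beta$ in a countable subset of $C_c^\infty$ that is dense in $L^2(\nu)$, and fix $G$ outside the union of the resulting null sets.

Let $\mu\in\cL_s$ satisfy $K\mu=0$, and let $\rho(a)$ be $\cos(v^\T a)$ or $\sin(v^\T a)$ with $v$ rational. Then $\rho\mu\in\cL_s$, and
\[
E\{\chi(A)w_{b_n}(A)\rho(A)\mu(A,\Lambda)\}=\int\chi\,w_{b_n}\,\rho\,K\mu\,da=0 .
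\]
By \eqref{eq:key}, $E\{\chi(A)b_n(\Lambda)\rho(A)\mu(A,\Lambda)\}\to0$. The function
\[
\lambda\mapsto\int\chi(a)\rho(a)\mu(a,\lambda)f(a-\lambda)\,da
\]
is in $L^2(\nu)$ by \eqref{eq:alg}. We have shown that it is orthogonal to every $\beta$ in our dense set, so it vanishes $\nu$-almost everywhere. There are countably many $\rho$. Thus, for almost every $\lambda$, the Fourier transform of the integrable function $\chi\mu(\cdot,\lambda)f(\cdot-\lambda)$ vanishes at all rational points, and by continuity everywhere. As $f>0$, we get $\mu=0$.

Now assume (C). Choose a Borel set $M_j$ with $\nu(M_j)=1$ and $\nu^{\{j\}}(M_j)=0$. After removing a null set of values of $\lambda_{-j}$, every section of $M_j$ in direction $j$ has length zero. Put $M=\bigcap_jM_j$. By Fubini's theorem, every $J$-section of $M$ is Lebesgue null, so $\nu^J(M)=0$ for all $J\neq\emptyset$. The measure $\nu^*=\nu+\sum_{J\neq\emptyset}\nu^J$ is finite on compact sets, so there are $b_n\in C_c^\infty$ converging to $\beta1_M$ in $L^2(\nu^*)$. Then $b_n\to\beta$ in $L^2(\nu)$ and $b_n\to0$ in each $L^2(\nu^J)$. By Plancherel's theorem, $N_\kappa(b_n)\to0$. \hfill$\square$

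\medskip
We now prove the theorem. Let $\nu_0$ be the uniform law on $\{0,1\}$, which satisfies (C) with $p=1$. Let $\cF_0$ be the set of $(f_1,\ldots,f_p)$ for which the operator $K$ formed from $(\nu,f)$, and the $p$ operators formed from $(\nu_0,f_j)$, are all injective on their spaces $\cL_\kappa$.

Let $f\in\cF_0$. Then $f_j\notin H^\kappa(\R)$, since otherwise $\mu(a,0)=f_j(a-1)$ and $\mu(a,1)=-f_j(a)$ would define a nonzero element of the kernel for $(\nu_0,f_j)$. By Lemma \ref{lem:treat}, any competing structure has, after a translation, the same $\nu$ and $f$. Its outcome model $\widetilde m$ satisfies $K(m-\widetilde m)=0$ by \eqref{eq:K}, so $\widetilde m=m$. Hence $\cF_0\subset\cF(\nu)$. By Lemma \ref{lem:inj}, the densities \eqref{eq:noise} lie in $\cF_0$ with probability one. This proves (i).

For (ii), write $K_f$ for $K$, and let $(e_k)$ be an orthonormal basis of the separable space $\cL_\kappa$. The set of $f$ for which $K_f$ is not injective is the union over positive integers $k,l$ of the sets
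\[
\{f:\ K_f\mu=0\ \text{for some $\mu$ with }\|\mu\|_\kappa\leq1,\ \langle\mu,e_k\rangle\geq1/l\}.
\]
Each of these is closed, because the unit ball is weakly compact and $\|(K_f-K_{f'})\mu\|_{L^1}\leq c\|f-f'\|_{L^1}\|\mu\|_\kappa$. The same argument applies to $\nu_0$, so $\cF_0$ is a $G_\delta$ set. To see that it is dense, take finite normal mixtures as baselines, and replace $G_j$ by $G_j/n$ in \eqref{eq:noise}. With probability one, the resulting densities are in $\cF_0$ for every $n$. They converge to the baselines in $L^1$ by dominated convergence, as $e^{G_j/n}\leq1+e^{G_j}$. Finite normal mixtures are dense among all densities, which completes the proof.

\subsection*{Proof of Lemma \ref{lem:key}}

Let $Q(x)=\int e^{itx}S_s(t)dt$. For real $F\in L^1(\R^d)$, define the Hilbert norm
\[
|F|_*^2=\int|\hat F(t)|^2\prod_jS_s(t_j)\,dt=\iint F(a)F(a')\prod_jQ(a_j-a_j')\,da\,da' .
\]
Then $|F|_*\leq c\|F\|_{L^1}$, and $|\int Fh|\leq|F|_*\|h\|_s$ for $h\in H^s$.

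We begin with a single coordinate and drop the index $j$. For $h\in\cD$ on $\R$, let $\ell_h$ be the function with Fourier transform $\hat h/(2\pi\sigma^2S_\kappa)$. It is real, and it is integrable because this transform and its derivative are square integrable. As $\hat C=2\pi\sigma^2S_\kappa$, we have $C*\ell_h=h$. Define
\[
W_h(a)=\int G(a-x)\ell_h(x)\,dx .
\]
This is a centred Gaussian process, linear in $h$, with
\[
\cov\{W_h(a),G(e)\}=h(a-e),\qquad \cov\{W_h(a),W_h(a')\}=\Gamma_h(a-a'),
\]
where $\Gamma_h(x)=(2\pi\sigma)^{-2}\int e^{itx}|\hat h(t)|^2S_\kappa(t)^{-1}dt$. Fix $\lambda\in\R$ and put
\[
X_h(a)=\chi(a)\{W_h(a)-h(\lambda)\}e^{G(a-\lambda)} .
\]
For centred jointly Gaussian variables $V,V',T$ and a constant $y$, exponential tilting gives
\[
E\{(V-y)(V'-y)e^T\}=e^{\mathrm{var}(T)/2}\big[\cov(V,V')+\{\cov(V,T)-y\}\{\cov(V',T)-y\}\big].
\]
Take $V=W_h(a)$, $V'=W_h(a')$, $T=G(a-\lambda)+G(a'-\lambda)$ and $y=h(\lambda)$. With $x=a-a'$, we have $\cov(V,T)=h(\lambda)+h(\lambda+x)$ and $\cov(V',T)=h(\lambda)+h(\lambda-x)$. The terms $h(\lambda)$ cancel, and
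\[
E_G\{X_h(a)X_h(a')\}=\chi(a)\chi(a')e^{C(0)+C(x)}\{\Gamma_h(x)+h(\lambda+x)h(\lambda-x)\}.
\]
Therefore
\[
E_G|X_h|_*^2=e^{C(0)}\int k(x)\{\Gamma_h(x)+h(\lambda+x)h(\lambda-x)\}\,dx,\qquad k=(\chi*\chi)\,Q\,e^{C}.
\]
The function $k$ is bounded, integrable and $s$-dominated. Hence $\int k\Gamma_h\leq c\int|\hat h|^2S_s/S_\kappa$, while the second term is at most $c\int h^2$ by the Cauchy--Schwarz inequality. Uniformly in $\lambda$,
\begin{equation}\label{eq:oned}
E_G|X_h|_*^2\leq c\int|\hat h(t)|^2(1+t^2)^{\kappa-s}dt,\qquad E_G|\chi e^{G(\cdot-\lambda)}|_*^2\leq c ,
\end{equation}
where the second bound follows from $|F|_*\leq c\|F\|_{L^1}$.

For general $p$, write $b\in\cD$ as a finite sum $b(x)=\sum_l\prod_jh_{lj}(x_j)$ with each $h_{lj}$ in the one-dimensional space $\cD$. Define
\[
w_b(a)=\sum_l\prod_jW_{j,h_{lj}}(a_j),\qquad F_\lambda(a)=\chi(a)\{w_b(a)-b(\lambda)\}\prod_je^{G_j(a_j-\lambda_j)} .
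\]
Write each factor of $w_b$ as $\{W_{j,h_{lj}}(a_j)-h_{lj}(\lambda_j)\}+h_{lj}(\lambda_j)$ and expand the products. This gives $F_\lambda=\sum_{J\neq\emptyset}F_{J,\lambda}$, where
\[
F_{J,\lambda}(a)=\sum_ly_l\prod_{j\in J}X_{j,h_{lj}}(a_j)\prod_{j\notin J}\chi(a_j)e^{G_j(a_j-\lambda_j)},\qquad y_l=\prod_{j\notin J}h_{lj}(\lambda_j).
\]
Consider the Gram matrices
\[
P^j_{ll'}=E_G\langle X_{j,h_{lj}},X_{j,h_{l'j}}\rangle_*,\qquad
B^j_{ll'}=\int\hat h_{lj}\,\overline{\hat h_{l'j}}\,(1+t^2)^{\kappa-s}dt .
\]
The first bound in \eqref{eq:oned} applies to all linear combinations of the $h_{lj}$, so $0\leq P^j\leq cB^j$ in the positive semidefinite order. By the Schur product theorem, entrywise products preserve this order. The $G_j$ are independent and the inner product factorizes over coordinates, so
\[
E_G|F_{J,\lambda}|_*^2\leq c\sum_{l,l'}y_ly_{l'}\prod_{j\in J}P^j_{ll'}\leq c\sum_{l,l'}y_ly_{l'}\prod_{j\in J}B^j_{ll'}
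=c\int|\hat b_{J,\lambda}(t)|^2\prod_{j\in J}(1+t_j^2)^{\kappa-s}dt .
\]
Summing over $J$ and integrating gives $E_G\int|F_\lambda|_*^2\,\nu(d\lambda)\leq cN_s(b)^2$.

Finally, with $f^0=\prod_jf_j^0$,
\[
E\big[\chi(A)\{w_b(A)-b(\Lambda)\}\mu(A,\Lambda)\big]=Z^{-1}\iint F_\lambda(a)\,\mu(a,\lambda)f^0(a-\lambda)\,da\,\nu(d\lambda).
\]
With probability one, this integral converges absolutely for all $\mu\in\cL_s$, by \eqref{eq:alg} and because $\int\|F_\lambda\|_{L^1}^2\,\nu(d\lambda)$ has finite $E_G$-expectation. By \eqref{eq:alg} and translation invariance, $\|\mu(\cdot,\lambda)f^0(\cdot-\lambda)\|_s\leq c\|\mu(\cdot,\lambda)\|_s$. The Cauchy--Schwarz inequality now gives \eqref{eq:key} with $\Delta_b^2=c\int|F_\lambda|_*^2\,\nu(d\lambda)$.

\subsection*{Proof of Theorem \ref{thm:iff}}

The first assertion is contained in Lemma \ref{lem:inj}. Suppose that (C) fails for the index $j$. Write $\lambda=(x,v)$ with $x=\lambda_j$ and $v=\lambda_{-j}$, and let $\nu_{-j}$ be the law of $\Lambda_{-j}$. By the Lebesgue decomposition, there is a bounded Borel set $D$ with $\nu^{\{j\}}(D)>0$ on which $\nu$ has a density $\gamma$ with respect to $\nu^{\{j\}}$, and $\inf_D\gamma>0$. Let $\ell(v)$ be the length of the section of $D$ at $v$, and let $\bar x(v)$ be its centroid, taken to be $0$ if $\ell(v)=0$. Put
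\[
b_1=1_D,\qquad b_2=\{x-\bar x(v)\}1_D,\qquad q_k(a_j,v)=\int f_j(a_j-x)b_k(x,v)\,dx .
\]
In analogy with \eqref{eq:null}, define
\[
\mu(a,\lambda)=\{b_1(\lambda)q_2(a_j,v)-b_2(\lambda)q_1(a_j,v)\}/\gamma(\lambda)\quad\text{for }\lambda\in D,
\]
and $\mu=0$ otherwise. This function is bounded. Integrating over $x$ first shows that $K\mu=0$. By \eqref{eq:spec} and Plancherel's theorem,
\[
E_G\{Z_j^2\|q_k(\cdot,v)\|_\kappa^2\}\leq c\int b_k(x,v)^2dx\leq c .
\]
So $\int\|q_k(\cdot,v)\|_\kappa^2\,\nu_{-j}(dv)<\infty$ with probability one, and then $\mu\in\cM_\kappa$ by \eqref{eq:alg}.

Since $\int b_2(x,v)dx=0$, we have $\int\mu(a,\lambda)\nu(d\lambda)=(f_j*B)(a_j)$, where $B(x)=\int\ell(v)b_2(x,v)\nu_{-j}(dv)$. The function $B$ is bounded and compactly supported, and
\[
\int xB(x)\,dx=\int_D\ell(v)\{x-\bar x(v)\}^2\,d\nu^{\{j\}}>0 .
\]
Thus $\hat B$ has a nonzero derivative at the origin, where $\hat f_j=1$. It follows that $f_j*B$ is a nonzero integrable function, and hence is not constant.

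\subsection*{Proof of Theorem \ref{thm:sharp}}

Note that $s^*=\kappa-(p-r)/(2p)>1/2$. For (i), Lemma \ref{lem:treat} applies as in the proof of Theorem \ref{thm:main}, so by Lemma \ref{lem:inj} it suffices to verify \eqref{eq:thin}. Let $M$ be the support of $\nu$, and let $0<\delta<1$. Mollifying the indicator of the $2\delta$-neighbourhood of $M$ gives a smooth function that equals $1$ on $M$, vanishes at distance more than $3\delta$ from $M$, and has derivatives of order $l$ bounded by $c\delta^{-l}$. Let $b$ be its product with $\beta$. Then $b=\beta$ on $M$.

Fix $J\neq\emptyset$ and put $k=\min(|J|,p-r)$. Choose a set $I$ of size $r$ that is contained in the complement of $J$ if $|J|\leq p-r$, and contains that complement otherwise. In both cases $|J\setminus I|=k$. Two points of the support of $b$ with the same $I$-coordinates are at distance at most $6(L+1)\delta$. Hence, by Fubini's theorem, the support of $b_{J,\lambda}$ has volume at most $c\delta^k$, uniformly in $\lambda$. It follows that
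\[
\int|\hat b_{J,\lambda}(t)|^2(1+|t|^2)^l\,dt\leq c\delta^{k-2l}
\]
for integers $l\geq0$, and by H\"older's inequality for real $l\geq0$. Take $l=(\kappa-s)|J|$, so that $\prod_{j\in J}(1+t_j^2)^{\kappa-s}\leq(1+|t|^2)^l$. Since $s>s^*$, we have $2l<|J|(p-r)/p\leq k$. Therefore $N_s(b)\to0$ as $\delta\to0$.

For (ii), $U$ is a linear function of $\Lambda$, so we may use \eqref{eq:null} with $b_1=1$ and $b_2=\sin U_1$. We have $\hat q_k(t)=\hat f(t)B_k(\Theta^\T t)$, where $B_k(v)=E(b_ke^{-iv^\T U})$ is square integrable on $\R^r$. By \eqref{eq:spec},
\[
E_G(Z^2\|q_k\|_s^2)\leq c\int\prod_{j=1}^p(1+t_j^2)^{s-\kappa}\,|B_k(\Theta^\T t)|^2\,dt .
\]
Put $\alpha=(\kappa-s)p/(p-r)$, which exceeds $1/2$. The integrand is the geometric mean, over all sets $J$ of size $p-r$, of the functions
\[
\prod_{j\in J}(1+t_j^2)^{-\alpha}\,|B_k(\Theta^\T t)|^2 .
\]
Each of these is integrable, because the linear map $t\mapsto(t_J,\Theta^\T t)$ is invertible. By H\"older's inequality, $q_1,q_2\in H^s$ with probability one. Then $\mu$ in \eqref{eq:null} is bounded and belongs to $\cM_s$ by \eqref{eq:alg}. Finally, $\int\mu(a,\lambda)\nu(d\lambda)=q_2(a)$. This function is integrable, and it is nonzero because $\hat f(0)=1$ and $B_2(\Theta^\T t)$ does not vanish identically near $t=0$. Hence it is not constant.

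\subsection*{Proof of Proposition \ref{prop:cons}}

By the strong law of large numbers in $L^2(\chi\,dt)$, $(\widehat\psi_0,\widehat\psi_1)$ converges almost surely to the true $(\psi_0,\psi_1)$. So do the corresponding functions of the fitted structures, because the true structure is in $\mathcal K$. Work on this event.

The ball $\mathcal B=\{h\in H^\kappa(\R^p):\|h\|_\kappa\leq L\}$ is compact and metrizable in the weak topology. The map $(h,a)\mapsto h(a)$ is bounded and continuous on $\mathcal B\times\R^p$, since the evaluation functionals are bounded and norm-continuous in $a$. Represent each fitted structure by the law of $(\Lambda,h,\epsilon)$, with $h=\chi m(\cdot,\Lambda)$. These laws are tight, so any subsequence has a weakly convergent further subsequence. Along it, $\psi_0(t)$, $\psi_1(t)$ and $E\{h(a)\}$ converge to their values under the limit law.

In the limit, $\epsilon_1,\ldots,\epsilon_p$ and $(\Lambda,h)$ are still independent. The Lipschitz condition on the support is also preserved, as every support point of the limit is a limit of support points. Replacing $h$ by $E(h\mid\Lambda)$ changes none of $\psi_0$, $\psi_1$ and $E\{h(a)\}$, and yields a structure satisfying Assumptions \ref{as:single} and \ref{as:smooth}. It has the true $\psi_0$ and $\psi_1$, and hence the true law of $A$ and the true $E(Y\mid A)$. Since $f\in\cF(\nu)$, it follows that $E\{h(a)\}=\chi(a)E\{Y(a)\}$ for all $a$. The subsequence was arbitrary, so the estimator converges.

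\end{document}
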